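\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\gb}{\overline{\mathfrak{g}}}
\newcommand{\Gb}{\overline{\mathcal{G}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Formal and geometric deformations of current algebras]
{Formal rigidity and geometric non-rigidity of current algebras:
an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

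\begin{abstract}
Let $\g$ be a finite-dimensional simple complex Lie algebra. A theorem of
Fialowski and Schlichenmaier says that the current algebra
$\g\otimes\C[z^{-1},z]$ is formally rigid, while certain families of
Krichever-Novikov type deform it nontrivially in the geometric and in the
analytic sense. We give a short proof of both assertions. The families,
with smooth and singular curves treated together, are nontrivial because
the units of $\C[z^{-1},z]$ are monomials. Formal rigidity, which the
original proof quotes from Lecomte and Roger, is obtained by trivializing
an arbitrary formal deformation with the powers of one operator of Casimir
type. From Lie theory only the Killing form and the lemmas of Schur and
Whitehead are needed.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Whether an algebraic structure can be deformed depends on what is admitted
as a parameter. One may use a formal variable, or a point moving in a
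variety or a manifold. For a finite-dimensional Lie algebra $\LL$ the
vanishing of $\HH^2(\LL,\LL)$ gives rigidity in all these senses, by the
classical theory of Gerstenhaber and of Nijenhuis and Richardson.
Fialowski and Schlichenmaier found that this fails in infinite dimension,
first for the Witt algebra \cite{FSV} and then for the \emph{classical
current algebra} $\gb=\g\otimes\C[z^{-1},z]$ of a simple Lie algebra $\g$
\cite{FS}; see also their survey \cite{FSS}. The algebra $\gb$ is formally
rigid. Yet by degenerating elliptic curves one obtains families over the
affine line in which the special member, and no other, is isomorphic to
$\gb$.

The purpose of this article is to prove this result
(Theorem~\ref{T:main}) by simpler means. The proof in \cite{FS} has three
ingredients. An isomorphism of current algebras is normalized along an
$sl(2)$ subalgebra in order to extract an isomorphism of the function
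algebras. The curves belonging to the function algebras, which are of three
types, are identified and distinguished from $\C^*$ by their fundamental
groups. Finally, formal rigidity is quoted from Lecomte and Roger
\cite{LR}.

For the first ingredient a better tool is known. The function algebra is
the centroid of the current algebra, see Melville \cite{Mel}, Allison,
Berman and Pianzola \cite[Lemma~4.2]{ABP}, and Benkart and Neher
\cite[Section~2.3]{BN}. In \cite{ABP} the centroid and its automorphisms are
applied to the isomorphism problem for loop algebras. We include the few
lines of proof. The second ingredient will be replaced by an argument with
units, which needs no topology and no distinction of cases. If \cite{LR} is
quoted as in \cite{FS}, these two short propositions are the entire proof.

The third ingredient is the deepest, and we prove it as well. The work of
Lecomte and Roger involves the determination of all invariant bilinear maps
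$\g\times\g\to\g$, where $sl(n)$, $n\ge3$, is exceptional. The same
exception appears in Cathelineau's calculation \cite{Cat} of the second
homology of current algebras with adjoint coefficients. (For both points we
follow the account in \cite[Section~2]{Zus}.) Here neither this
classification nor any cohomology of $\gb$ is used. Let $\{x_i\}$ be an
orthonormal basis of $\g$ for the Killing form. Multiplication by $z$ on
$\gb$ can be written with brackets alone, as
\[
\sum_i\ad(x_i\otimes1)\,\ad(x_i\otimes z).
\]
In a formal deformation this formula still defines an invertible operator
$T$, and we show that $x\otimes z^n\mapsto T^nx$ is a trivialization.

Operators of this shape are known as generalized Casimir operators, see
e.g.\ Eswara Rao \cite{Rao}. The use of Whitehead's lemmas to work
equivariantly with respect to a semi-simple subalgebra is classical
\cite{HS}, and recovering a coordinate algebra from the copies of the
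adjoint module is a basic idea in the theory of root graded Lie algebras
\cite{BZ}. What we have not found in the literature is the trivialization
by the powers of $T$ (Proposition~\ref{P:casimir}).

Section~\ref{S:theory} fixes the terminology and lists the facts we use.
In Section~\ref{S:elliptic} we describe the families, show that they are
nontrivial, and state the theorem. Section~\ref{S:formal} contains the
proof of formal rigidity.

\section{Generalities on deformations and simple Lie algebras}
\label{S:theory}

\subsection{Notions of rigidity}
We work over $\C$ and use the definitions of \cite{FS}. A Lie algebra $\LL$
is \emph{geometrically} (resp.\ \emph{analytically}) \emph{rigid} if every
deformation of $\LL$ over a pointed affine variety (resp.\ analytic
manifold) becomes equivalent to the trivial one over some Zariski open
(resp.\ open) neighbourhood of the base point. All fibers over such a
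neighbourhood are then isomorphic to $\LL$.

Let $(R,\m)$ be a complete local algebra with $R/\m=\C$, such that all
$R_n=R/\m^n$ are finite-dimensional. A \emph{formal deformation} of $\LL$
with base $R$ is a Lie $R$-algebra structure on
$\E=\varprojlim\,(R_n\otimes\LL)$ which reduces modulo $\m$ to that of
$\LL$. It is the limit of the Lie $R_n$-algebras
$\E_n=\E/\m^n\E=R_n\otimes\LL$. The algebra $\LL$ is \emph{formally rigid}
if every formal deformation is isomorphic to the trivial one by an
$R$-linear map which is the identity modulo $\m$.

Since $\m$ is nilpotent in $R_n$, the geometric series gives the following.
\begin{itemize}
\item[(N)] An $R_n$-linear endomorphism of $R_n\otimes\LL$ which is
bijective modulo $\m$ is bijective.
\end{itemize}

\subsection{Simple Lie algebras}
From now on $\g$ is finite-dimensional and simple; in particular
$[\g,\g]=\g$. Homomorphisms of $\g$-modules are called
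\emph{$\g$-linear}. For an orthonormal basis $\{x_i\}$ with respect to the
Killing form and all $x\in\g$ we have
\begin{gather}
\sum_i x_i\otimes[x_i,x]=-\sum_i[x_i,x]\otimes x_i,\label{E:inv}\\
\sum_i[x_i,[x_i,x]]=x.\label{E:cas}
\end{gather}
The first equation expresses the invariance of the form. The second holds
because the Casimir operator $\sum_i(\ad x_i)^2$ is a scalar by Schur's
lemma and has trace $\dim\g$.

Whitehead's lemmas \cite[Chapter~III]{Jac} state that
\begin{equation}\label{E:white}
\HH^1(\g,V)=\HH^2(\g,V)=0
\end{equation}
for every finite-dimensional $\g$-module $V$. They extend to direct sums of
such modules, as a cochain takes its values in finitely many summands.

\section{The elliptic current algebras}\label{S:elliptic}

\subsection{The families}
For a commutative associative algebra $\A$ with unit, the \emph{current
algebra} $\g\otimes\A$ has the bracket
$[x\otimes f,y\otimes g]=[x,y]\otimes fg$. For $a,b\in\C$ put
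\begin{equation}\label{E:ring}
\A_{a,b}=\C[u^{-1},u][v]\big/\big(v^2-u-a-bu^{-1}\big).
\end{equation}
The elements $A_{2k}=u^k$ and $A_{2k+1}=u^kv$, $k\in\Z$, form a basis, and
\begin{equation}\label{E:struct}
A_nA_m=
\begin{cases}
A_{n+m},&\text{$n$ or $m$ even},\\
A_{n+m}+aA_{n+m-2}+bA_{n+m-4},&\text{$n$ and $m$ odd}.
\end{cases}
\end{equation}
In particular $\A_{0,0}=\C[z^{-1},z]$ via $A_n=z^n$. The families of
\cite{FS} are
\begin{equation}\label{E:fam}
\Gb^s_{(e)}=\g\otimes\A_{a,b},\qquad
(a,b)=
\begin{cases}
\big(3e,\;e^2(1-s)(2+s)\big),&s\in\C,\\
(0,-e),&s=\infty.
\end{cases}
\end{equation}
For fixed $s$ the structure constants are polynomials in $e$, and
$\Gb^s_{(0)}=\gb$. So \eqref{E:fam} is a deformation of $\gb$ over the
affine line.

To see the geometric meaning, take the cubic $Y^2=4(X-e_1)(X-e_2)(X-e_3)$
with $e_1+e_2+e_3=0$. The substitution $u=X-e_1$, $v=Y/(2u)$ identifies its
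algebra of functions regular outside $\infty$ and $(e_1,0)$ with
$\A_{a,b}$, where $a=3e_1$ and $b=(e_1-e_2)(2e_1+e_2)$. Thus
$\g\otimes\A_{a,b}$ is the two-point current algebra of Krichever-Novikov
type of this (possibly singular) cubic. The families \eqref{E:fam} belong to
$(e_1,e_2)=(e,se)$, resp.\ to $e_1=0$, $e_2^2=e$. The proofs below use only
\eqref{E:ring}.

\subsection{Non-isomorphy of the fibers}

\begin{proposition}\label{P:ring}
If $\A_{a,b}\cong\C[z^{-1},z]$, then $a=b=0$.
\end{proposition}

\begin{proof}
Identify the two algebras. The units of $\C[z^{-1},z]$ are the nonzero
monomials. As $u$ is a non-constant unit, $u=cz^k$ with $c\ne0$ and
$k\ne0$. Consider the automorphism $\sigma$ with $\sigma(u)=u$,
$\sigma(v)=-v$. It sends $z$ to a unit $\lambda z^j$. From $\sigma(u)=u$ we
get $j=1$, and from $\sigma\ne\id$ we get $\lambda\ne1$.

Every element of the form $f-\sigma(f)$ is a multiple of $v$. Hence $v$
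divides $(1-\lambda)z$ and is a unit. Therefore
\[
v^2=cz^k+a+bc^{-1}z^{-k}
\]
is a monomial, which forces $a=b=0$.
\end{proof}

\begin{proposition}[cf.\ \cite{Mel,ABP,BN}]\label{P:centroid}
Let $\A$ and $\B$ be commutative associative algebras with unit. If
$\g\otimes\A\cong\g\otimes\B$ as Lie algebras, then $\A\cong\B$.
\end{proposition}

\begin{proof}
The centroid of a Lie algebra is the algebra of linear endomorphisms
commuting with all adjoint operators. It is an isomorphism invariant, so it
suffices to show that the centroid of $\g\otimes\A$ is $\A$, acting by
multiplication. Clearly it contains $\A$. Let $\chi$ be in the centroid.
The map $y\mapsto\chi(y\otimes1)$ is $\g$-linear, so by Schur's lemma it
equals $y\mapsto y\otimes h$ for some $h\in\A$. Then
\[
\chi([x,y]\otimes f)=[x\otimes f,\chi(y\otimes1)]=[x,y]\otimes fh,
\]
and $\chi$ is multiplication by $h$.
\end{proof}

\begin{theorem}[Fialowski--Schlichenmaier]\label{T:main}
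For every finite-dimensional simple complex Lie algebra $\g$ the following
hold.
\begin{itemize}
\item[(a)] The current algebra $\gb=\g\otimes\C[z^{-1},z]$ is formally
rigid.
\item[(b)] For all $s\in\C\cup\{\infty\}$ and $e\ne0$ we have
$\Gb^s_{(e)}\not\cong\gb$. Each of the families \eqref{E:fam} is nontrivial
over every Zariski or analytic neighbourhood of $e=0$. In particular, $\gb$
is not geometrically rigid and not analytically rigid.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of \textup{(b)}]
For $e\ne0$ we have $(a,b)\ne(0,0)$ in \eqref{E:fam}. So
$\Gb^s_{(e)}\not\cong\gb$ by Propositions~\ref{P:ring}
and~\ref{P:centroid}. Every neighbourhood of $0$ contains such an $e$,
whereas all fibers of a trivial family are isomorphic to $\gb$.
\end{proof}

Part (a) is proved in the next section.

\section{Formal deformations of the classical current algebra}
\label{S:formal}

\subsection{An operator of Casimir type}

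\begin{proposition}\label{P:casimir}
Let $\E$ be a Lie algebra containing $\g$ as a subalgebra, such that
$\sum_i(\ad x_i)^2=\id$ on $\E$. Let $J:\g\to\E$ be $\g$-linear, and
suppose that the operator
\[
T=\sum_i\ad(x_i)\,\ad(Jx_i)
\]
on $\E$ is bijective. Then
\[
[T^mx,T^ny]=T^{m+n}[x,y],\qquad x,y\in\g,\quad m,n\in\Z.
\]
\end{proposition}

\begin{proof}
We have $J[x,y]=[x,Jy]=[Jx,y]$. The operator $T$ is $\g$-linear by
\eqref{E:inv}, and $Tx=Jx$ for $x\in\g$ by \eqref{E:cas}. For $p,q\in\E$
apply $\sum_i(\ad x_i)^2=\id$ to $[p,q]$. The Leibniz rule gives
\begin{equation}\label{E:half}
\sum_i[[x_i,p],[x_i,q]]=-\tfrac12[p,q],
\quad\text{hence}\quad
\sum_i[x_i,[[x_i,p],q]]=\tfrac12[p,q].
\end{equation}

\smallskip\noindent
{\bf 1.} \emph{There is a $\g$-linear map $K:\g\to\E$ with
$[Jx,Jy]=K[x,y]$.}
(This reflects the known fact that $\g$ occurs only once in
$\bigwedge^2\g$.) Put $Kx=\sum_i[Jx_i,J[x_i,x]]$, which is $\g$-linear by
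\eqref{E:inv}. Using in turn the Jacobi identity, \eqref{E:inv} and
\eqref{E:half}, we find
\begin{align*}
K[x,y]&=\sum_i[Jx_i,J[[x_i,x],y]]-\sum_i[Jx_i,J[[x_i,y],x]]\\
&=-2\sum_i[J[x_i,x],J[x_i,y]]=[Jx,Jy].
\end{align*}

\smallskip\noindent
{\bf 2.} \emph{$T$ commutes with $\ad(Jx)$ for all $x\in\g$.}
By Step 1 we have $[Jx_i,Jx]=[x_i,Kx]$, and so
\[
[T,\ad(Jx)]=\sum_i\ad(J[x_i,x])\,\ad(Jx_i)+\sum_i\ad(x_i)\,\ad([x_i,Kx]).
\]
By \eqref{E:inv} the first sum changes sign when its two factors are
interchanged. It is therefore equal to
$\frac12\sum_i\ad([J[x_i,x],Jx_i])=-\frac12\ad(Kx)$. The second sum is
$\frac12\ad(Kx)$ by \eqref{E:half}.

\smallskip\noindent
{\bf 3.} \emph{The recursion.}
By Step 2, for all $y\in\g$ and $n\in\Z$,
\[
[Jx_i,T^ny]=T^nJ[x_i,y]=[x_i,T^{n+1}y].
\]
Together with the definition of $T$ and \eqref{E:half} this yields
\begin{align*}
T[T^mx,T^ny]
&=\sum_i[x_i,[[x_i,T^{m+1}x],T^ny]]+\sum_i[x_i,[T^mx,[x_i,T^{n+1}y]]]\\
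&=\tfrac12[T^{m+1}x,T^ny]+\tfrac12[T^mx,T^{n+1}y].
\end{align*}
Fix $x,y$ and put $c_{m,n}=T^{-m-n}[T^mx,T^ny]$. The last equation and the
$\g$-linearity of $T$ give
\[
2c_{m,n}=c_{m+1,n}+c_{m,n+1},\qquad c_{0,n}=c_{m,0}=[x,y].
\]
Induction on $m$ shows that $c_{m,n}=[x,y]$ for $m\ge0$ and all $n$. By
symmetry the same holds for $n\ge0$ and all $m$. This covers all pairs with
$m+n\ge0$, and descending induction on $m+n$ gives the others.
\end{proof}

\subsection{The trivialization}

\begin{proof}[Proof of Theorem~\ref{T:main}\,\textup{(a)}]
Let $\E=\varprojlim\E_n$ be a formal deformation of $\E_1=\gb$ with base
$R$. The kernel $N_n=(\m^n/\m^{n+1})\otimes\gb$ of $\E_{n+1}\to\E_n$ is an
abelian ideal on which $\E_{n+1}$ acts through $\gb$. As a module over
$\g=\g\otimes1$ it is a direct sum of copies of $\g$.

Suppose the inclusion $\g\to\gb$ has been lifted to a Lie homomorphism
$\g\to\E_n$. The obstruction to lifting it to $\E_{n+1}$ lies in
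$\HH^2(\g,N_n)$, which vanishes by \eqref{E:white}. In the limit, $\g$
becomes a subalgebra of $\E$. Likewise, the obstruction to lifting a
$\g$-linear map $\g\to\E_n$ to $\E_{n+1}$ lies in
$\HH^1(\g,\Hom(\g,N_n))=0$. So each map $x\mapsto x\otimes z^k$, $k\in\Z$,
lifts to a $\g$-linear map $J_k:\g\to\E$.

We check the assumptions of Proposition~\ref{P:casimir} for $J=J_1$. The
$R$-linear operator $\sum_i(\ad x_i)^2$ is the identity on every $J_k(\g)$
by \eqref{E:cas}. By (N) the images of these spaces generate each $\E_n$ as
an $R$-module, so the operator is the identity on $\E$. The operator $T$ is
$R$-linear, and by \eqref{E:cas} it reduces modulo $\m$ to multiplication
by $z$. By (N) it is bijective on each $\E_n$, hence on $\E$.

Consequently
\[
\gb\to\E,\qquad x\otimes z^k\mapsto T^kx,
\]
is a Lie homomorphism, and modulo $\m$ it is the identity. By (N) its
$R_n$-linear extensions $R_n\otimes\gb\to\E_n$ are isomorphisms. Their
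limit is an equivalence between the trivial deformation and $\E$.
\end{proof}

\begin{remark}
Both parts of the theorem turn on the invertibility of the same element.
In the families \eqref{E:fam} one can take $Jx=x\otimes v$, and then $T$ is
multiplication by $v$. Modulo any power of $e$ the element
$v^2=u(1+au^{-1}+bu^{-2})$ is a unit, and
$x\otimes z^k\mapsto x\otimes v^k$ is the formal trivialization. For a
complex number $e\ne0$ the polynomial $u^2+au+b$ has a nonzero root, so $v$
has a zero on the punctured curve. The proof of Proposition~\ref{P:ring}
shows that this rules out every isomorphism with $\C[z^{-1},z]$.
\end{remark}

\end{document}
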